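\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Jacobian modules with non-unimodal Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sticlaru conjectured that the Hilbert function of the Jacobian module of a projective hypersurface with isolated singularities is log-concave without internal zeros, and hence unimodal. (For plane curves unimodality is a theorem of Dimca and Popescu.)

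We show that unimodality fails for surfaces in $\Ps^3$ of every degree $d\geq 12$, and in $\Ps^n$ for every odd $n\geq 3$. For surfaces, every symmetric sequence of integers occurs around the middle degree, up to an additive constant. We also prove that unimodality does hold for nodal surfaces.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Sti} Sticlaru studied the Hilbert function of the Jacobian module of a hypersurface $V(f)\subset \Ps^n$ of degree $d$ with isolated singularities. This module is $N(f)=I/J$, where $J$ is the Jacobian ideal of $f$ and $I$ is the saturation of $J$. If $V(f)$ is smooth then $N(f)$ is the Jacobian ring. In general $N(f)$ is still self-dual \cite{DS,Ser}, so the function $\nu(k)=\dim N(f)_k$ is symmetric about $(n+1)(d-2)/2$.

Sticlaru conjectured that $\nu$ is log-concave without internal zeros, as it is in the smooth case \cite[Conjecture 1.1]{Sti}. In particular, $\nu$ should be unimodal, i.e., weakly increasing up to the middle degree. For $n=2$ Dimca and Popescu \cite{DP} proved that $N(f)$ has a Lefschetz element, which gives unimodality. An example of Conca, included in \cite{DP}, shows that their Lefschetz theorem for almost complete intersections does not extend to $n=3$. The absence of a Lefschetz element does not decide unimodality, and to our knowledge this question has been open for $n\geq 3$. We answer it in the negative.

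\begin{theorem}\label{thmSurf}
For every $d\geq 12$ there is a surface $V(f)\subset \Ps^3$ of degree $d$, with only isolated weighted homogeneous singularities, such that
\[ \nu(2d-6)=\nu(2d-2)=\nu(2d-4)+1.\]
In particular, $\nu$ is not unimodal.
\end{theorem}

In fact, symmetry is the only restriction on the shape of $\nu$ near the middle degree:

\begin{theorem}\label{thmUniv}
Let $\alpha_1,\dots,\alpha_s$ be arbitrary integers. Then there is a surface $V(f)\subset\Ps^3$ of some degree $d$, with only isolated weighted homogeneous singularities, such that
\[ \nu(2d-4\pm i)=\nu(2d-4)+\alpha_i \quad\mbox{for } i=1,\dots,s.\]
\end{theorem}

Thus $\nu$ can have arbitrarily many local maxima, separated by arbitrarily deep minima. Counterexamples also exist in arbitrarily large dimension:

\begin{theorem}\label{thmOdd}
For every odd $n\geq 3$ there are hypersurfaces in $\Ps^n$, with only isolated weighted homogeneous singularities, for which $\nu$ is not unimodal.
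\end{theorem}

We do not know what happens for even $n\geq 4$. On the positive side we have the following result.

\begin{theorem}\label{thmNodal}
If $V(f)\subset \Ps^3$ is a nodal surface of degree $d\geq 3$ then $\nu$ is unimodal.
\end{theorem}

All our examples have the form $f=F+c\ell^d$, where $V(F)$ is singular along a curve $C$ and $\ell$ is a general linear form. Near the middle degree we express $\nu$ in terms of the numbers $h^1(\cO_C(j))$. For surfaces we let $V(F)$ be a union of smooth surfaces and compute these numbers exactly. In higher dimension we need plane arrangements with very many triple lines, few of which pass through any one point. We obtain these from lattice points on spheres, as in Behrend's construction of sets without arithmetic progressions \cite{Beh}. The case $d=12$ of Theorem~\ref{thmSurf} is worked out in Example~\ref{exa}.

The curves of Section~\ref{secArr} were studied by Migliore, Nagel and Schenck \cite{MNS} for arrangements of planes, and by Migliore and Nagel \cite{MN} for arrangements of surfaces. They showed that such curves need not be arithmetically Cohen--Macaulay, and produced large Hartshorne--Rao modules by taking general unions.

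\section{Preliminaries}
Let $S=\C[x_0,\dots,x_n]$ with $n\geq 2$. Let $f\in S_d$, $d\geq 3$, define a hypersurface with isolated singularities which is not a cone. Let $\Sigma$ be the scheme defined by $J$ and let $\tau$ be its length. The \emph{defect} of $\Sigma$ in degree $k$ is $\delta(k)=\tau-\dim (S/I)_k$. Put $T=(n+1)(d-2)$ and define $\gamma$ by
\[ \sum_k \gamma(k)x^k=(1+x+\dots+x^{d-2})^{n+1}.\]
The function $\gamma$ is unimodal and symmetric about $T/2$. We write $a_+=\max(a,0)$.

The following formula is \cite[Corollary 4]{DS}, where the grading is shifted by the number of variables. See also \cite{DimSyz}.

\begin{theorem}[Dimca--Saito]\label{thmDual}
For all $k$ we have
\[ \nu(k)=\gamma(k)-\tau+\delta(k)+\delta(T-k).\]
\end{theorem}

For nodal surfaces the defect vanishes early. This is due to Dimca \cite{DimNodal}; a second proof is given by Kloosterman in \cite[Proposition 4.1]{Klo}.

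\begin{theorem}[Dimca]\label{thmDefect}
If $V(f)\subset\Ps^3$ is a nodal surface then $\delta(k)=0$ for $k>\frac32 d-4$.
\end{theorem}

By a \emph{curve} we mean a scheme of pure dimension one without embedded points.

\begin{proposition}\label{prpRed}
Let $F\in S_d$ and let $C\subset \Ps^n$ be a curve whose support is the singular locus of $V(F)$ and is not a line. Suppose that at all but finitely many points of $C$ there are analytic coordinates $u_1,\dots,u_n$ in which $V(F)$ is given by a weighted homogeneous polynomial $P(u_1,\dots,u_{n-1})$ with an isolated critical point, and $C$ is given by the partial derivatives of $P$.

Let $\ell$ be a general linear form and let $c\in\C^*$ be general. Then $f=F+c\ell^d$ defines a hypersurface with only isolated weighted homogeneous singularities, which is not a cone. If $H^1(\cI_C(k))=H^1(\cO_C(k))=0$ then
\[ \delta(k)=h^1(\cO_C(k-d+1)).\]
\end{proposition}
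\begin{proof}
The function $F/\ell^d$ on $\Ps^n\setminus V(\ell)$ has finitely many critical values. Hence for general $c$ all singular points of $V(f)$ lie on $V(\ell)$. There $f$ and $F$ have the same gradient, so the singular points are the points of $C\cap V(\ell)$. There are at least two of them, so $V(f)$ is not a cone.

At such a point $V(\ell)$ is transversal to $C_{\mathrm{red}}$. After dividing by a unit, the local equation of $V(f)$ is $P(u_1,\dots,u_{n-1})+v^d$, where $v$ is a local equation of $V(\ell)$ and $u_1,\dots,u_{n-1},v$ are coordinates. This polynomial is weighted homogeneous. By Euler's formula $\Sigma$ is defined by the local equation and its partial derivatives. Hence $\Sigma=C\cap V(\ell^{d-1})$ as schemes, and we have an exact sequence
\[ 0\to \cO_C(k-d+1)\to \cO_C(k)\to \cO_\Sigma(k)\to 0.\]
If $H^1(\cI_C(k))=0$ then $\delta(k)$ is the dimension of the cokernel of $H^0(\cO_C(k))\to H^0(\cO_\Sigma(k))$. If also $H^1(\cO_C(k))=0$ then this cokernel is $H^1(\cO_C(k-d+1))$.
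\end{proof}

The next result is only needed for Theorem~\ref{thmNodal}.

\begin{proposition}\label{prpLef}
If $2k<3d-6$ then multiplication by a general linear form $(S/J)_k\to (S/J)_{k+1}$ is injective. In particular, $\nu(k)\leq \nu(k+1)$.
\end{proposition}
\begin{proof}
It suffices to prove this over $K=\C(\xi_0,\dots,\xi_n)$ for the form $\ell=\sum \xi_ix_i$. Let $f_0,\dots,f_n$ be the partial derivatives of $f$ and put $\bar S=(S\otimes K)/(\ell)$. The $n+1$ elements $f_i$ generate an ideal of depth $n$ in $\bar S$, so their second Koszul homology group over $\bar S$ vanishes.

Suppose that $\ell g=\sum a_if_i$, with $g$ of degree $k$ and the $a_i$ of degree $k+2-d$. We have to show that $g\in J\otimes K$. This is clear if the image $\bar a\in \bar S^{n+1}$ of $a=(a_0,\dots,a_n)$ is zero, so assume that $\bar a\neq 0$.

The $S$-linear derivations $D_j=x_0\partial/\partial\xi_j-x_j\partial/\partial \xi_0$ kill $\ell$ and therefore act on $\bar S$. Both $\bar a$ and $D_j\bar a$ are syzygies of the $f_i$. Hence $\bar a\wedge D_j\bar a$ is a Koszul cycle, and thus a boundary. Its coefficients have degree $2(k+2-d)+1<d-1$, so it is zero. This means that every $D_j$ kills the ratios of the entries of $\bar a$. The fraction field of $\bar S$ is $\C(x_0,\dots,x_n,\xi_1,\dots,\xi_n)$, and on this field $D_j=x_0\partial/\partial \xi_j$ for $j=1,\dots,n$. So the ratios lie in $\C(x_0,\dots,x_n)$.

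We can therefore write $\bar a=\lambda \bar b$, where $b\in S^{n+1}$ is a vector of forms of equal degree without common factor. Since $S\to \bar S$ is injective we have $\sum b_if_i=0$. The $b_i$ still have no common factor on the generic hyperplane, so $\lambda\in\bar S$. Lifting $\lambda$ we get $a=\lambda b+\ell a'$, and then $g=\sum a_i'f_i$.
\end{proof}

\begin{remark}
For $n=2$ this proposition is contained in \cite{DP}. For smooth hypersurfaces it is proved, in a slightly larger range, by Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}, who also use that syzygies of low degree on a hyperplane are proportional. Differentiating with respect to the hyperplane is the idea behind the Grauert--M\"ulich theorem.
\end{remark}

\section{Singular curves of arrangements}\label{secArr}
In this section $n=3$. We put $\sigma(a)=\dim S_a$, and for a subscheme $Z\subset \Ps^3$ we put $h_Z(a)=h^0(\cO_Z(a))$.

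An \emph{arrangement} is a set $\cA$ of at least two smooth surfaces $Y=V(F_Y)$, of degrees $e_Y$, with the following two properties. First, any two members meet transversally. Their intersection $L$ is then a smooth connected curve, which we call an \emph{axis}. Let $m_L$ be the number of members containing $L$, and call $L$ \emph{multiple} if $m_L\geq 3$. Second, the members containing a multiple axis $L$ have the same degree $e_L$, and hence lie in a pencil.

Let $F=\prod F_Y$, let $d=\deg F$, and let $F_L=\prod_{Y\supset L}F_Y$. We can write $F_L=P(p,q)$, where $I_L=(p,q)$ and $P$ is a squarefree binary form of degree $m_L$. Let $J_L=(P_p,P_q)$. This is a complete intersection ideal, primary to $I_L$, and it contains $F_L$. The \emph{singular curve} $W$ of $\cA$ is defined by
\[ I_W=\bigcap_L J_L.\]
Near a general point of $L$ the quotient $F/F_L$ is a unit. Hence $F$ and $W$ satisfy the local condition of Proposition~\ref{prpRed}.

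For a multiple axis $L$, with $m=m_L$ and $e=e_L$, we put
\[ Q_L=(I_L^{m-1}/J_L)(em-d).\]
The Jacobian ring of $P$ has dimension $(m-1-t)_+$ in degree $m-2+t$, for $t\geq 1$, and $S$ is flat over $\C[p,q]$. Therefore $Q_L$ is killed by $I_L^{m-2}$ and has a filtration with quotients
\begin{equation}\label{eqnFilt}
(S/I_L)(e(2-t)-d)^{\oplus (m-1-t)},\qquad t=1,\dots,m-2.
\end{equation}
In particular, $Q_L$ is Cohen--Macaulay of dimension two.

For $Y\supset L$ let $\epsilon_{Y,L}\in Q_L$ be the class of $F_L/F_Y$. The forms $F_L/F_Y$ are a basis of the binary forms of degree $m-1$ in $p,q$. The derivative of $P$ in the direction $v\in \C^2$ gives the relation $\sum_Y F_Y(v)\epsilon_{Y,L}=0$, where $F_Y$ is regarded as a linear form in $p,q$. Any two of these linear forms are independent. Hence \emph{any $m-2$ of the $\epsilon_{Y,L}$ generate $Q_L$}.

Let $Q=\bigoplus Q_L$, where $L$ runs over the multiple axes. Define
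\[ \rho\colon \bigoplus_{Y\in \cA} (S/F_Y)(e_Y-d)\to Q \]
by sending the generator indexed by $Y$ to $\sum_{L\subset Y}\epsilon_{Y,L}$, and let $M(\cA)$ be the cokernel of $\rho$. By the previous paragraph, $M(\cA)$ has finite length if the following condition holds.
\begin{itemize}
\item[$(*)$] For every multiple axis $L$ and every point $x\in L$, at most two of the members containing $L$ contain another multiple axis through $x$.
\end{itemize}

\begin{proposition}\label{prpCoh}
Let $\fc$ be the ideal generated by the forms $F/F_Y$. Then $S/\fc$ is Cohen--Macaulay of dimension two, $I_W\subset \fc$, and $\fc/I_W$ is isomorphic to the image of $\rho$.

If $M(\cA)$ has finite length then $H^1(\cI_W(j))\cong M(\cA)_j$ for all $j$, and $h^1(\cO_W(j))=w(d-4-j)$ for $j\geq 0$, where
\[ w(a)=\sum_{Y} h_Y(a)-\sigma(a)+\sum_L\sum_{t=1}^{m_L-2}(m_L-1-t)\,h_L(a+e_Lt).\]
\end{proposition}
\begin{proof}
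If $\sum a_YF/F_Y$ is divisible by $F$ then $F_Y$ divides $a_Y$ for every $Y$. So we can identify $\fc/(F)$ with the source of $\rho$. Since $\fc/(F)$ and $S/(F)$ have depth three, $S/\fc$ has depth at least two. Its support is the union of the axes, so it is Cohen--Macaulay of dimension two. After localizing at the prime $I_L$ we have $\fc=I_L^{m_L-1}\supset J_L$. As $\fc$ is unmixed, this gives $I_W\subset \fc$.

Consider the natural map $\fc/(F)\to S/J_L$. It is zero if $m_L=2$. If $L$ is multiple then it is the $L$-component of $\rho$ followed by multiplication by $F/F_L$, which is a nonzerodivisor modulo $J_L$. Hence $\ker\rho=I_W/(F)$. This proves the first part.

Now suppose that $M(\cA)$ has finite length. With $\bar\cI=\cI_W/\cO(-d)$ we have an exact sequence
\[ 0\to \bar \cI\to \bigoplus_Y \cO_Y(e_Y-d)\to \widetilde Q\to 0.\]
The source and the target of $\rho$ have depth at least two, so they are the modules of twisted global sections of their sheaves. Moreover, $H^1(\cO_Y(j))=0$ for all $j$. It follows that $H^1(\cI_W(j))\cong H^1(\bar\cI(j))\cong M(\cA)_j$, and that
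\[ h^2(\bar\cI(j))=h^1(\widetilde Q(j))+\sum_Y h^2(\cO_Y(j+e_Y-d)).\]
For $j\geq 0$ we have $H^3(\cI_W(j))=0$, and therefore
\[ h^1(\cO_W(j))=h^2(\cI_W(j))=h^2(\bar\cI(j))-h^3(\cO(j-d)).\]
The modules (\ref{eqnFilt}) are Cohen--Macaulay of dimension two, so $h^1$ is additive on that filtration. The formula now follows from Serre duality, using $\omega_Y=\cO_Y(e_Y-4)$ and $\omega_L=\cO_L(2e_L-4)$.
\end{proof}

\begin{proposition}\label{prpMiddle}
Let $\cA$ be an arrangement with at least two axes and let $f=F+c\ell^d$ be as in Proposition~\ref{prpRed}. Let $s\leq d-3$, and suppose that $M(\cA)_k=0$ and $w(d-4-k)=0$ for all $k\geq 2d-4-s$. Then for $0\leq i\leq s$ we have
\begin{equation}\label{eqnNu}
\nu(2d-4\pm i)=\gamma(2d-4+i)-\tau+w(i-1)+w(-i-1),
\end{equation}
where $\gamma(2d-4+i)=\gamma(2d-4)-(d-1)i^2+3\sigma(i-2)$.
\end{proposition}
\begin{proof}
Propositions~\ref{prpRed} and~\ref{prpCoh} give $\delta(k)=w(2d-5-k)$ for $k\geq 2d-4-s$. Now apply Theorem~\ref{thmDual}. The last formula holds because $\gamma$ is symmetric about $2d-4$ and its second difference at $2d-4+i$ equals $3i-2(d-1)$ for $0\leq i\leq d-1$.
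\end{proof}

Our building blocks come from the planes
\[ Y_{ij}=V(x_0+ix_1+jx_2+ijx_3),\qquad i,j\geq 1.\]
The corresponding points of the dual space lie on a smooth quadric. Hence three of these planes share a line if and only if they have the same $i$ or the same $j$. These lines are
\[ L_i=V(x_0+ix_1,\,x_2+ix_3)\quad\mbox{and}\quad L_j'=V(x_0+jx_2,\,x_1+jx_3).\]
The $L_i$ are pairwise disjoint, and so are the $L_j'$. Thus $(*)$ holds for every finite set of planes $Y_{ij}$.

A \emph{grid of type $(a,b,e)$} is the set of $ab$ surfaces
\[ V(p_0+ip_1+jp_2+ijp_3),\qquad 1\leq i\leq a,\quad 1\leq j\leq b,\]
where $p_0,\dots,p_3$ are general forms of degree $e$.

\begin{proposition}\label{prpGrid}
Let $\cA$ be a union of at least two grids, defined by independent general forms. Then $\cA$ is an arrangement, and the members containing a multiple axis form a row or a column of one of the grids. There is a constant $\kappa$, depending only on the set of types that occur, such that $M(\cA)_k=0$ and $w(d-4-k)=0$ for $k\geq d+\kappa$.
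\end{proposition}
\begin{proof}
The equations of two members are a general pair of forms. The equations of three members are a general triple, unless the three lie in one row or one column of a grid. This gives the first statement.

It follows that $M(\cA)(d)$ is a direct sum with one summand for each grid. This summand is obtained from the corresponding module for the planes $Y_{ij}$ by the finite flat base change $x_i\mapsto p_i$. So it has finite length by $(*)$, and its Hilbert function depends only on the type. Finally, $w(a)=0$ as soon as $a<0$ and $a+e_L(m_L-2)<0$ for all multiple axes $L$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thmSurf}]
Let $\cA$ consist of the twelve planes $Y_{ij}$ with $i\leq 3$ and $j\leq 4$, together with the $d-12$ planes $Y_{1j}$ with $5\leq j\leq d-8$. The multiple axes are $L_1,L_2,L_3$, with multiplicities $d-8,4,4$, and $L_1',\dots,L_4'$, each with multiplicity $3$. Hence
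\[ \sum_L (m_L-2)=d-2.\]

We check the hypotheses of Proposition~\ref{prpMiddle} for $s=2$. In $M(\cA)$ we have $\epsilon_{Y_{ij},L_i}=-\epsilon_{Y_{ij},L_j'}$ for $j\leq 4$, and $\epsilon_{Y_{1j},L_1}=0$ for $j\geq 5$. Each $Q_{L_j'}$ is generated by any one of its three classes $\epsilon_{Y_{ij},L_j'}$. So $M(\cA)$ is a quotient of $Q_{L_2}$, and also of $Q_{L_3}$. It is therefore killed by $I_{L_2}^2+I_{L_3}^2$, which contains $S_3$. Since $M(\cA)$ is generated in degree $d-1$, it vanishes in all degrees $k\geq d+2$, and in particular for $k\geq 2d-6$. For $k\geq 2d-6$ we also have $w(d-4-k)=0$, because $m_L-2\leq d-10$ for all $L$.

All members are planes, and $h_L(a)=(a+1)_+$. The definition of $w$ gives
\begin{align*}
w(0)+w(-2)-2w(-1)&=d-1,\\
w(1)+w(-3)-2w(-1)&=3d-4+\sum_L(m_L-2)=4d-6.
\end{align*}
On the other hand, $\gamma(2d-4)-\gamma(2d-4+i)$ equals $d-1$ for $i=1$ and $4d-7$ for $i=2$. By (\ref{eqnNu}) we get $\nu(2d-4\pm1)=\nu(2d-4)$ and $\nu(2d-4\pm 2)=\nu(2d-4)+1$.
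\end{proof}

To prove Theorem~\ref{thmUniv} we record the contribution of each grid to (\ref{eqnNu}). We regard functions of $i\in\{1,\dots,s\}$ as vectors in $\Z^s$. Let $H_e$ be the Hilbert function of a complete intersection of two surfaces of degree $e$, and put
\begin{align*}
y_e(i)&=\sigma(i-1)-\sigma(i-1-e)-ei^2,\\
z_{m,e}(i)&=\sum_{t=1}^{m-2}(m-1-t)\big(H_e(et-1+i)+H_e(et-1-i)-2H_e(et-1)\big),\\
v_{a,b,e}&=ab\,y_e+a\,z_{b,e}+b\,z_{a,e}.
\end{align*}
Here $z_{1,e}=z_{2,e}=0$. If a union of grids satisfies the hypotheses of Proposition~\ref{prpMiddle} then, using $d=\sum e_Y$, we obtain
\begin{equation}\label{eqnSum}
\nu(2d-4\pm i)-\nu(2d-4)=i^2+3\sigma(i-2)-\sigma(i-1)+\sum_{\mathrm{grids}} v_{a,b,e}(i).
\end{equation}

\begin{proposition}\label{prpMonoid}
Every element of $\Z^s$ is a nonempty sum of vectors $v_{a,b,e}$, with repetitions allowed.
\end{proposition}
\begin{proof}
We have $v_{1,1,e}=y_e$. Moreover, $y_2(i)=-i^2$ and $y_1(i)=-\binom i2$. For $m\geq 2$ the function
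\[ (y_{m+1}-y_m-y_2)(i)=\sigma(i-1-m)-\sigma(i-2-m)\]
vanishes for $i\leq m$ and equals $1$ for $i=m+1$. Hence the $y_e$ generate $\Z^s$ as a group.

Let $\Gamma\subset\R^s$ be the convex cone generated by all $v_{a,b,e}$. We claim that its closure $\bar\Gamma$ contains every $-y_e$. We have $H_1(j)=(j+1)_+$, whereas $H_2(j)=4j$ for $j\geq 1$ and $H_2(0)=1$. It follows that
\[ z_{m,1}(i)=\sum_{t=1}^{m-2}(m-1-t)(i-t)_+,\qquad z_{m,2}(i)=\sum_{t=1}^{m-2}(m-1-t)H_2(i+1-2t).\]
Now $\sum_{t\geq 1}(i-t)_+=\binom i2$ and $\sum_{t\geq 1}H_2(i+1-2t)=i^2$. So for $e=1,2$ we find that $z_{m,e}/m$ tends to $-y_e$ as $m\to\infty$, and that
\[ \lim_{m\to\infty} v_{m,m,e}/m^2=y_e-2y_e=-y_e.\]
This proves the claim for $e=1,2$. For $m\geq 3$ we have
\[ z_{m,1}(i)=(m-2)\binom i2-\sigma(i-3)+\sigma(i-1-m),\]
since both sides have generating function $x^2(m-2-(m-1)x+x^{m-1})/(1-x)^4$. Together with $\sigma(i-1)-\sigma(i-3)=i^2$ this yields
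\[ -y_m=v_{1,m,1}-2y_1-(m-1)y_2\in\bar\Gamma,\]
which proves the claim.

Thus $\bar\Gamma=\R^s$, and since $\Gamma$ is convex we have $\Gamma=\R^s$. Let $v$ be one of the vectors $v_{a,b,e}$. Then $-v$ is a nonnegative real combination of finitely many $v_{a,b,e}$, and hence a nonnegative rational one. So $-qv$ is a sum of such vectors for some integer $q\geq 2$, and $-v=-qv+(q-1)v$ is a nonempty sum. The nonempty sums therefore form a group, and this group contains the $y_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmUniv}]
By Proposition~\ref{prpMonoid} there is a list of types for which the right hand side of (\ref{eqnSum}) equals $\alpha_i$ for $i=1,\dots,s$. There is also a nonempty list of types whose vectors add up to zero. Let $\cA$ be a union of general grids, whose types are given by the first list together with many copies of the second. Adding copies increases $d$ but does not change the constant $\kappa$ of Proposition~\ref{prpGrid}. So with enough copies the hypotheses of Proposition~\ref{prpMiddle} hold, and (\ref{eqnSum}) gives the result.
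\end{proof}

In higher dimension we need many more multiple axes than grids provide.

\begin{proposition}\label{prpSphere}
Fix $r\geq 1$. There are arrangements of $d$ planes in $\Ps^3$, with $d$ arbitrarily large, with the following properties. All multiple axes have multiplicity three, their number $\theta$ satisfies $\theta^r/d^{2r-1}\to\infty$, and $\cI_W$ is $(d+\frac d{2r})$-regular.
\end{proposition}
\begin{proof}
Let $q=6r+1$ and let $B$ be a large integer. For $a,b\in\{1,\dots,B\}^q$ the triple $(|a|^2,|b|^2,|a+b|^2)$ takes at most $4q^3B^6$ values. Choose a value $(R_1,R_2,R_3)$ which is taken at least $B^{2q-6}/(4q^3)$ times. In $\Ps^{q+1}$, with coordinates $(x:t_1:t_2)$, consider all points
\[ (a:1:0),\qquad (b:0:1),\qquad (c:1:1)\]
with $a,b,c\in \{1,\dots,2B\}^q$ and $(|a|^2,|b|^2,|c|^2)=(R_1,R_2,R_3)$. There are at most $D=3(2B)^q$ such points.

Each point lies on exactly one of the hyperplanes $t_2=0$, $t_1=0$ and $t_1=t_2$. A line inside one of these hyperplanes contains at most two of the points, because a sphere has no three collinear points. Any other line contains at most one point of each kind. Three points of different kinds are collinear if and only if $c=a+b$.

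A plane containing a collinear triple meets each of the three hyperplanes in a line, so it contains at most two points of each kind. If $a\neq a'$ and $b\neq b'$ then $\{a,a'\}+\{b,b'\}$ has at least three elements. Hence a plane contains at most three collinear triples.

A general projection to $\Ps^3$ keeps every independent set of at most four of the points independent. Take the planes dual to the projected points, and add general planes until there are $d=2rD$ planes. All multiple axes of this arrangement $\cA$ are triple lines, and at most three of them pass through any point. We have $\theta\geq B^{2q-6}/(4q^3)$, so $\theta^r/d^{2r-1}$ is at least a positive constant times $B^{q-6r}=B$.

It remains to bound the regularity. Fix a triple line $L$. For each member $Y\supset L$ let $g_Y\in S/(F_Y)$ be the product of the equations of the other triple lines in $Y$. It has degree at most $D/2$, and $g_Y\epsilon_{Y,L}$ lies in the image of $\rho$. A point of $L$ lies on at most two other triple lines, and each of these lies in at most one $Y\supset L$. So the three forms $g_Y$ have no common zero on $L$, and they generate $S/I_L$ in all degrees $\geq D$. Each $\epsilon_{Y,L}$ generates $Q_L\cong (S/I_L)(1-d)$, so $M(\cA)_j=0$ for $j\geq d+D-1$. By Proposition~\ref{prpCoh} we have $H^1(\cI_W(j))=0$ for these $j$, and $H^1(\cO_W(j))=0$ for $j\geq d-2$. Hence $\cI_W$ is $(d+D)$-regular.
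\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmOdd}]
Write $n=2r+1$. Take an arrangement as in Proposition~\ref{prpSphere}, with equation $F_0$. Let $S$ denote the coordinate ring of $\Ps^3$ and put $A=S/I_W$. On $\Ps^{4r-1}$, with $r$ sets $X_1,\dots,X_r$ of four coordinates, consider
\[ G=F_0(X_1)+\dots+F_0(X_r).\]
The singular locus of $V(G)$ is the support of the scheme $Z$ with coordinate ring $A^{\otimes r}$ (tensor products are over $\C$). It has codimension $2r$. Let $\Ps^n\subset \Ps^{4r-1}$ be a general linear subspace, let $F$ be the restriction of $G$ to it, and let $C=Z\cap \Ps^n$.

The locus in $Z$ where some $X_i$ vanishes has codimension at least $2r+2$ in $\Ps^{4r-1}$, so it misses $\Ps^n$. Outside this locus $Z$ is Cohen--Macaulay. Hence $C$ is a curve, and by Bertini's theorem its support is the singular locus of $V(F)$. This support is a union of lines, one for each $r$-tuple of axes. At a general point of such a line we have $F=\sum_{i=1}^r P_i(u_i,v_i)$ in suitable coordinates, with squarefree binary forms $P_i$, and $C$ is defined by the partial derivatives. So Proposition~\ref{prpRed} applies to $F$ and $C$. Let $f=F+c\ell^d$.

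The regularity of $A^{\otimes r}$ is $r$ times that of $A$, and regularity does not increase under general linear sections. Hence $\cI_C$ is $(rd+\frac d2)$-regular. The middle degree is $k_0=(r+1)(d-2)$. For large $d$, Proposition~\ref{prpRed} and Theorem~\ref{thmDual} therefore give
\begin{equation}\label{eqnOdd}
\nu(k_0+i)=\gamma(k_0+i)-\tau+h^1(\cO_C(j_0+i))+h^1(\cO_C(j_0-i))
\end{equation}
for $|i|\leq r+1$, where $j_0=r(d-2)-1$.

Let $\pi\colon C\to\Ps^1$ be a general linear projection and write $\pi_*\cO_C=\bigoplus_\lambda \cO(-b_\lambda)$. Then
\[ h^1(\cO_C(j))=\sum_\lambda (b_\lambda-1-j)_+.\]
We claim that at least $\theta^r$ of the $b_\lambda$ equal $r(d-1)$.

By Proposition~\ref{prpCoh} the ring $A$ is an extension of $S/\fc$ by a submodule of finite colength of $Q=\bigoplus_L (S/I_L)(1-d)$. Both $S/\fc$ and $Q$ are Cohen--Macaulay of dimension two. The Artinian reduction of $Q$ lives in degree $d-1$. The description of $\fc/(F_0)$ in the proof of Proposition~\ref{prpCoh} shows that the Artinian reduction of $S/\fc$ has Hilbert series $1+2x+\dots+(d-1)x^{d-2}$. Near $\Ps^n$ the sheaf $\cO_Z$ is thus filtered by the sheaves of the $r$-fold tensor products of copies of $S/\fc$ and $Q$. The equations of $\Ps^n$ form a regular sequence on each of these products. Each quotient by this sequence is a free module over the coordinate ring of $\Ps^1$, with generators in degrees at most $r(d-1)$. Therefore $H^1(\cO_C(r(d-1)-1))=0$, i.e., $b_\lambda\leq r(d-1)$ for all $\lambda$.

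Next let $E=\Ext^2_S(A,S)$. Since $\Ext^3_S(S/\fc,S)=0$ and $M(\cA)$ has finite length, there is a surjection
\[ E\to \Ext^2_S(\fc/I_W,S)=\Ext^2_S(Q,S)=\bigoplus_L (S/I_L)(d+1).\]
As $A$ is Cohen--Macaulay away from the origin, the dualizing sheaf $\omega_C$ is the restriction to $\Ps^n$ of the sheaf associated with $E^{\otimes r}(-n-1)$. So $\omega_C(2-r(d-1))$ maps onto the direct sum of the structure sheaves of $\theta^r$ lines, one for each $r$-tuple of triple lines. The section $1$ of each summand lifts to an element of $E^{\otimes r}$, and hence to a global section. By Serre duality $h^1(\cO_C(r(d-1)-2))\geq \theta^r$. This proves the claim.

Each function $j\mapsto (b_\lambda-1-j)_+$ is convex, so its contribution to
\[ h^1(\cO_C(j_0+r+1))+h^1(\cO_C(j_0-r-1))-2h^1(\cO_C(j_0))\]
is nonnegative. If $b_\lambda=r(d-1)$ then the contribution is $0+(2r+1)-2r=1$. The second differences of $\gamma$ are the coefficients of $(1-x^{d-1})^2(1+\dots+x^{d-2})^{2r}$, so they are at most $4d^{2r-1}$ in absolute value. From (\ref{eqnOdd}) and the symmetry of $\gamma$ we conclude that
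\[ \nu(k_0\pm(r+1))-\nu(k_0)\geq \theta^r-2(r+1)^2d^{2r-1}.\]
For large $d$ the right hand side is positive, and then $\nu$ is not unimodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNodal}]
By symmetry it suffices to show that $\nu(k)\leq \nu(k+1)$ for $k<2d-4$. If $2k<3d-6$ this is Proposition~\ref{prpLef}. For $\frac32d-3\leq k\leq 2d-4$, Theorems~\ref{thmDual} and~\ref{thmDefect} give $\nu(k)=\gamma(k)-\tau$, and $\gamma$ is increasing in this range.
\end{proof}

We close with the smallest of our examples.

\begin{example}\label{exa}
Let
\[ f=\prod_{i=1}^3\prod_{j=1}^4 (x_0+ix_1+jx_2+ijx_3)+c\,\ell^{12},\]
with $\ell$ and $c$ general. The arrangement has $36$ double, $4$ triple and $3$ quadruple lines. So $V(f)$ has $43$ singular points, each of the form $P(u,v)+z^{12}$ with $P$ a squarefree binary form of degree $2$, $3$ or $4$. We have $\tau=11\,(36+4\cdot 4+3\cdot 9)=869$.

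The function $w(a)$ vanishes for $a\leq -3$, and takes the values $3,16,40,74,117,168$ for $a=-2,\dots,3$. We saw in the proof of Theorem~\ref{thmSurf} that $M(\cA)_k=0$ for $k\geq 14$. So Proposition~\ref{prpMiddle} applies with $s=4$ and gives
\[
\begin{array}{c|ccccccccc}
k&16&17&18&19&20&21&22&23&24\\ \hline
\gamma(k)&745&804&850&880&891&880&850&804&745\\
\nu(k)&44&52&55&54&54&54&55&52&44
\end{array}
\]
\end{example}

\end{document}
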